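# A short proof of Boggio's formula and of the loss of the maximum principle for higher-order fractional Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo, Jarohs and Saldaña proved that Boggio's formula solves the Dirichlet problem for $(-\Delta)^s$ in a ball for every $s>1$. They also proved that the maximum principle fails on disconnected sets when $s\in(k,k+1)$ with $k$ odd. We give short, self-contained proofs of both theorems, including all their regularity assertions. For small $s$, one substitution writes the difference between the Riesz kernel and Boggio's kernel as a superposition of $s$-harmonic functions. The identity theorem then gives every $s>0$. No known case of Boggio's formula is assumed.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb R^N$, $N\ge1$, and put $a(x)=1-|x|^2$. We write $t_+^\beta=t^\beta$ for $t>0$ and $t_+^\beta=0$ otherwise. For an open set $\Omega$ let

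$$\mathcal H^s_0(\Omega)=\{u\in H^s(\mathbb R^N):u=0\text{ outside }\Omega\},\qquad \mathcal E_s(u,v)=\int|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi ,$$

where the Fourier transform is unitary. By Plancherel's theorem, $\mathcal E_s$ is the form used in [1]. A *weak solution* of $(-\Delta)^su=f$ in $\Omega$ is a function $u\in\mathcal H_0^s(\Omega)$ with $\mathcal E_s(u,\varphi)=\int_\Omega f\varphi$ for all $\varphi\in\mathcal H_0^s(\Omega)$. Boggio's kernel is

$$G_s(x,y)=k_s|x-y|^{2s-N}\int_0^{a(x)_+a(y)_+/|x-y|^2}\frac{v^{s-1}\,dv}{(1+v)^{N/2}},\qquad k_s=\frac{\Gamma(N/2)}{4^s\pi^{N/2}\Gamma(s)^2}.$$

We prove the two main theorems of [1], numbered 1.4 and 1.1 there.

**Theorem A.** *Let $s=m+\sigma$, with $m\ge1$ an integer and $0<\sigma\le1$. For every $y\in B$, $(-\Delta)^sG_s(\cdot,y)=\delta_y$ in $B$ in the sense of distributions.*

*Moreover, let $f\in C^\alpha(B)$, where $0<\alpha<1$ and $2s+\alpha\notin\mathbb N$, and put $u(x)=\int_BG_s(x,y)f(y)\,dy$. Then:*

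1. *$u\in C^{2s+\alpha}_{\rm loc}(B)\cap C^{m,\sigma}(\mathbb R^N)\cap\mathcal H^s_0(B)$.*
2. *$u$ is the unique weak solution of $(-\Delta)^su=f$ in $B$.*
3. *$(-\Delta)^m(-\Delta)^\sigma u=f$ at every point of $B$. For $\sigma<1$, $(-\Delta)^\sigma u$ is evaluated as a principal value integral.*
4. *$|u(x)|\le C(N,s)\,\|f\|_\infty\operatorname{dist}(x,\partial B)^s$ in $B$.*

**Theorem B.** *Let $s\in(k,k+1)$ with $k\in\mathbb N$ odd. Let $D$ be a nonempty open set, let $A$ be an open ball with $\overline A\cap\overline D=\emptyset$, and put $\Omega=D\cup A$. There are a positive $f\in C^\infty(\overline\Omega)$ and a weak solution $u\in\mathcal H_0^s(\Omega)\cap C(\mathbb R^N)\cap C^\infty(\Omega)$ of $(-\Delta)^su=f$ in $\Omega$ such that $u\lneq0$ in $D$ and $u\gneq0$ in $A$.*

### Previous proofs

Boggio [4] found the formula for integer $s$. For $0<s<1$ it is due to M. Riesz [15] and to Blumenthal, Getoor and Ray [2], and rests on the Kelvin transform. Bucur [5] gives a detailed account. I know of two complete proofs for general $s$.

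- Abatangelo, Jarohs and Saldaña [1] assume the case $s\le1$ and argue by induction. They use a lengthy computation of $\Delta_xG_s$ and higher-order Martin kernels. To obtain $u\in H^s$ they use elliptic theory in fractional Sobolev spaces and complex interpolation.
- Dipierro and Grunau [7] independently treat $f\in C_c^\infty(B)$. They move the pole to the origin by Möbius covariance. They then reduce to the integer case by summing series of hypergeometric functions from [9]. A related route through Meijer $G$-functions is outlined in [10, Remark 1].

The proof of Theorem B in [1] quotes the value of $(-\Delta)^sa_+^s$ from hypergeometric computations [9]. It finds the interaction between disjoint supports by repeated integration by parts.

### What is new

The contribution is the proof. It uses no induction on $s$, Kelvin transform, Martin kernel, hypergeometric function or interpolation theory.

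- The Green identity comes from the substitution (5). Its two inputs, Lemmas 1 and 2, are derived from the product of the roots of a quadratic and from the classical Poisson formula.
- One estimate, (7), gives the boundary decay, the global Hölder regularity and the $H^s$ regularity together.
- For Theorem B we keep the counterexample of [1], but obtain both of its ingredients directly from the Riesz kernel. This part does not use Boggio's formula, and $D$ may be unbounded and irregular.

The statements of Lemmas 1 and 2 are known; see [15, 11, 9, 10] and [13, 3], respectively. Analytic continuation in the order goes back to Riesz, and [7] uses it to prove Möbius covariance. The pairing of opposite rays in Lemma 1 is the device of Newton's shell theorem. Identity (5) can be read as an integrated Hadamard variation over concentric balls (compare [12, 8]), and it is akin to Rubin's factorization of Riesz potentials [14]. Lemma 5 is the standard interior Schauder estimate with its usual dyadic proof.

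## 2. Standard facts

For $\varphi\in C_c^\infty(\mathbb R^N)$ and $\operatorname{Re}s>-\frac12$, put $L_s\varphi=\mathcal F^{-1}(|\xi|^{2s}\hat\varphi)$. This function is smooth in $x$ and holomorphic in $s$. It is bounded in $x$, locally uniformly in $s$. The distributional equation "$L_sv=f$ in $U$" means that $\int vL_s\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(U)$.

We use four textbook facts.

**(F1) The Riesz kernel** [16, Ch. V, §1]. If $0<s<\frac12$ and $g,\hat g\in L^1$, then

$$\mathcal F^{-1}(|\xi|^{-2s}\hat g)=\kappa_s|\cdot|^{2s-N}*g,\qquad \kappa_s=\frac{\Gamma(N/2-s)}{4^s\pi^{N/2}\Gamma(s)}.$$

To see this, insert $|\xi|^{-2s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t|\xi|^2}dt$ and apply Fubini's theorem.

**(F2) The singular integral** [6, §3]. For $0<\sigma<1$ and the usual constant $c_\sigma>0$, the operator

$$I_\sigma v(x)=c_\sigma\lim_{\varepsilon\to0}\int_{|x-z|>\varepsilon}\frac{v(x)-v(z)}{|x-z|^{N+2\sigma}}\,dz$$

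agrees with $L_\sigma$ on test functions. A function $v\in L^2$ lies in $H^\sigma$ exactly when $\int\|v(\cdot+h)-v\|_2^2\,|h|^{-N-2\sigma}dh<\infty$.

If $v\in L^1(\mathbb R^N)$ is $C^2$ in $B$, then $I_\sigma v$ is continuous in $B$ and $L_\sigma v=I_\sigma v$ in $B$. Indeed, the truncated operators are symmetric. By Taylor's formula they converge locally uniformly in $B$ when applied to $v$, and uniformly in $\mathbb R^N$ when applied to a test function.

**(F3) Poisson's formula.** For $|\theta|=1$, the function $P(z,\theta)=(1-|z|^2)/|z-\theta|^N$ is harmonic in $z\in B$. If $h$ is harmonic near a closed ball with boundary $S$, and $x$ is interior to that ball, then Poisson's formula for $h(x)-h$ reads

$$\int_S\frac{h(x)-h(z)}{|x-z|^N}\,dS(z)=0.$$

For $N=1$, integrals over spheres are sums over two points.

**(F4) Density.** $C_c^\infty(B)$ is dense in $\mathcal H^s_0(B)$: shrink the support by a dilation, then mollify.

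We record one consequence of (F1). For $\varphi\in C_c^\infty(\mathbb R^N)$ and $s>0$,

$$L_s\varphi(x)=\kappa_{-s}\int\frac{\varphi(y)}{|x-y|^{N+2s}}\,dy\qquad(x\notin\operatorname{supp}\varphi).\tag{1}$$

Both sides are holomorphic in $\operatorname{Re}s>-\frac12$, and they agree for $-\frac12<s<0$ by (F1). In particular,

$$|L_s\varphi(x)|\le C(1+|x|)^{-N-2s}\qquad(s>0).\tag{2}$$

## 3. The Green identity

For a fixed $x\in B$, both lemmas below use the function

$$\rho(z)=\frac{a(z)}{|x-z|^2},\qquad z\in B\setminus\{x\}.$$

**Lemma 1.** *For $s>0$ we have $L_sa_+^s=\gamma_s$ in $B$, where $\gamma_s=4^s\,\Gamma(1+s)\,\Gamma(\frac N2+s)/\Gamma(\frac N2)$.*

*Proof.* Let $\varphi\in C_c^\infty(B)$. Both sides of $\int a_+^sL_s\varphi=\gamma_s\int\varphi$ are holomorphic in $\operatorname{Re}s>-\frac12$, so we may assume $-\frac12<s<0$. By (F1) and Fubini's theorem, it suffices to show that $\kappa_{-s}J=\gamma_s$ for each $x\in B$, where

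$$J=\int_B\frac{a(z)^s}{|x-z|^{N+2s}}\,dz=\int_B\rho(z)^s\frac{dz}{|x-z|^N}.$$

Write $z=x+r\theta$ with $|\theta|=1$. The equation $\rho(z)=t$ becomes

$$(1+t)r^2+2(x\cdot\theta)r-a(x)=0.$$

As $t$ runs from $0$ to $\infty$, the positive root $r(t,\theta)$ decreases from the exit distance of the ray to $0$. The other root is $-r(t,-\theta)$, so

$$r(t,\theta)\,r(t,-\theta)=\frac{a(x)}{1+t}.$$

Now $|x-z|^{-N}dz=d(\log r)\,d\theta$. Change variables from $r$ to $t$ and average over $\pm\theta$:

$$J=-\frac12\int_{\partial B}\int_0^\infty t^s\,\partial_t\log\frac{a(x)}{1+t}\,dt\,d\theta=\frac{|\partial B|}2\int_0^\infty\frac{t^s\,dt}{1+t}=\frac{\pi^{N/2}\,\Gamma(1+s)\Gamma(-s)}{\Gamma(N/2)}.$$

This equals $\gamma_s/\kappa_{-s}$. ∎

**Lemma 2.** *Let $0<s<\frac12$ and $r>0$, and let $h$ be harmonic near $\{|x|^2\le r\}$. Then $L_s\big[(r-|x|^2)_+^{s-1}h\big]=0$ in $\{|x|^2<r\}$.*

*Proof.* By scaling it suffices to treat $r=1$. Put $v=a_+^{s-1}\in L^1$ and let $\varphi\in C_c^\infty(B)$. For $r$ near $1$, Lemma 1 and scaling give

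$$\gamma_s\int\varphi=\int(r-|x|^2)_+^sL_s\varphi\,dx=s\int_0^r\!\!\int(t-|x|^2)_+^{s-1}L_s\varphi\,dx\,dt.$$

The inner integral is continuous in $t>0$, as the substitution $x=\sqrt t\,z$ shows. Differentiating at $r=1$ gives $L_sv=0$ in $B$. Hence $I_sv=0$ in $B$ by (F2).

For $x\in B$ it follows that

$$I_s(vh)(x)=I_s(vh)(x)-h(x)I_sv(x)=c_s\int_B\rho(z)^{s-1}\,\frac{h(x)-h(z)}{|x-z|^{N+2}}\,dz.$$

The integral converges absolutely, because near $x$ the integrand is $O(|x-z|^{1-N-2s})$.

For $t>0$, the level set $S_t=\{\rho=t\}$ is the zero set of

$$q_t(z)=a(z)-t|x-z|^2=(\rho(z)-t)\,|x-z|^2 .$$

This polynomial has leading part $-(1+t)|z|^2$, and $q_t(x)>0$. So $S_t$ is a sphere in $B$ enclosing $x$, and on it $|\nabla q_t|$ is a constant $b_t>0$. Thus $|\nabla\rho|=b_t|x-z|^{-2}$ on $S_t$. The coarea formula and (F3) give

$$I_s(vh)(x)=c_s\int_0^\infty\frac{t^{s-1}}{b_t}\int_{S_t}\frac{h(x)-h(z)}{|x-z|^N}\,dS(z)\,dt=0.$$

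By (F2), $L_s(vh)=0$ in $B$. ∎

**Proposition 3.** *For all $s>0$, $y\in B$ and $\varphi\in C_c^\infty(B)$, we have $G_s(\cdot,y)\in L^1$ and*

$$\int G_s(x,y)\,L_s\varphi(x)\,dx=\varphi(y).\tag{3}$$

*Proof.* Putting $t=|x-y|^2v$ in the definition of $G_s$ gives

$$G_s(x,y)=k_s\int_0^{a(x)_+a(y)}\frac{t^{s-1}\,dt}{(t+|x-y|^2)^{N/2}}.\tag{4}$$

For $0<s<\frac12$, the same expression with upper limit $\infty$ is a beta integral and equals $\kappa_s|x-y|^{2s-N}$.

In (4) we have $t\le1$. So for $0<\varepsilon<\frac12$ and $\operatorname{Re}s\ge\varepsilon$, the integral in (4) has modulus at most $C_\varepsilon|x-y|^{2\varepsilon-N}$. It vanishes for $x\notin B$. Hence $G_s(\cdot,y)\in L^1$, and the left side of (3) is holomorphic in $\operatorname{Re}s>0$. It therefore suffices to prove (3) for $0<s<\frac12$.

For such $s$, the difference $\kappa_s|x-y|^{2s-N}-G_s(x,y)$ is the expression (4) with the integral taken from $a(x)_+a(y)$ to $\infty$. Substitute

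$$t=(r-|x|^2)\Big(1-\frac{|y|^2}r\Big),\qquad \max\{1,|x|^2\}<r<\infty.$$

Write $y=|y|\theta$ with $|\theta|=1$, and put $z=|y|x/r$. Then

$$\frac{dt}{dr}=1-|z|^2>0,\qquad t+|x-y|^2=r-2x\cdot y+\frac{|x|^2|y|^2}{r}=r\,|z-\theta|^2.$$

Therefore, for every $x\in\mathbb R^N\setminus\{y\}$,

$$\boxed{\ \kappa_s|x-y|^{2s-N}-G_s(x,y)=k_s\int_1^\infty(r-|x|^2)_+^{s-1}\,P\Big(\frac{|y|x}r,\theta\Big)\Big(1-\frac{|y|^2}r\Big)^{s-1}\frac{dr}{r^{N/2}}.\ }\tag{5}$$

If $r\ge1$ and $|x|^2\le r$, then $|z|\le|y|<1$. So $x\mapsto P(|y|x/r,\theta)$ is positive and harmonic near $\{|x|^2\le r\}$. By Lemma 2, for each $r$ the integrand in (5) is annihilated by $L_s$ in $B$.

Multiply (5) by $L_s\varphi(x)$ and integrate in $x$. Fubini's theorem applies by (2), since the integrand in (5) is nonnegative and the right side is at most $\kappa_s|x-y|^{2s-N}$. The right side contributes $0$. Hence

$$\int G_s(x,y)L_s\varphi(x)\,dx=\kappa_s\int|x-y|^{2s-N}L_s\varphi(x)\,dx=\varphi(y),$$

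by (F1) with $g=L_s\varphi$. ∎

## 4. Regularity and the proof of Theorem A

In this section $s=m+\sigma$ as in Theorem A.

**Lemma 4.** *Let $u$ vanish outside $B$ and be $C^{m+1}$ in $B$, with*

$$|\partial^\beta u|\le Ma^{s-|\beta|}\quad\text{in }B\qquad(|\beta|\le m+1).\tag{6}$$

*Then $u\in C^{m,\sigma}(\mathbb R^N)\cap\mathcal H^s_0(B)$.*

*Proof.* Let $d(x)=(1-|x|)_+$, so that $d\le a\le2d$ in $B$. The derivatives of $u$ of order less than $m$ are $O(d^{1+\sigma})$, and those of order $m$ are $O(d^\sigma)$. Hence $u\in C^m(\mathbb R^N)$.

Let $v$ be a derivative of order $m$. Then $|v|\le Cd^\sigma$ everywhere and $|\nabla v|\le Cd^{\sigma-1}$ in $B$. Suppose $d(x)\ge d(x')$. If $|x-x'|\ge d(x)/2$, use the first bound. Otherwise use the second along the segment from $x$ to $x'$, on which $d\ge d(x)/2$. In both cases $|v(x)-v(x')|\le C|x-x'|^\sigma$.

It remains to show that $v\in H^\sigma$. If $\sigma=1$, then $v$ is Lipschitz with compact support, and we are done. Let $\sigma<1$. The function $v$ is continuous, it is $C^1$ off $\partial B$, and its gradient is integrable. Integrating along lines gives $\|v(\cdot+h)-v\|_1\le C|h|$. Thus

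$$\|v(\cdot+h)-v\|_2^2\le\|v(\cdot+h)-v\|_\infty\,\|v(\cdot+h)-v\|_1\le C\min\{1,|h|^{1+\sigma}\}.$$

Since $1+\sigma>2\sigma$, (F2) gives $v\in H^\sigma$. ∎

**Lemma 5.** *Let $t>0$ and $0<\alpha<1$, with $2t+\alpha\notin\mathbb N$. If $v\in L^2(\mathbb R^N)$ and $L_tv=f$ in $B$ with $f\in C^\alpha(B)$, then $v\in C^{2t+\alpha}_{\rm loc}(B)$.*

*Proof.* Let $F=\mathcal F^{-1}(|\xi|^{2t}\hat v)$, a tempered distribution equal to $f$ in $B$. Choose $\chi\in C_c^\infty$ equal to $1$ near $0$. Let $K$ be the Schwartz convolution kernel of the multiplier $|\xi|^{-2t}(\chi(\xi)-\chi(2\xi))$, and put $K_j(x)=2^{j(N-2t)}K(2^jx)$. Telescoping gives, in $L^2$,

$$v=\mathcal F^{-1}(\chi\hat v)+\sum_{j\ge1}K_j*F.$$

The first term is smooth.

Fix a ball $B'\Subset B$ and $\eta\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. Split $F=\eta f+(1-\eta)F$. Every $\partial^\beta K$ has integral zero, so

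$$|\partial^\beta K_j*(\eta f)|\le C\int|\partial^\beta K_j(z)|\,|z|^\alpha dz\le C_\beta\,2^{j(|\beta|-2t-\alpha)}.$$

The same bound holds on $B'$ for $\partial^\beta K_j*((1-\eta)F)$. Indeed, every Schwartz seminorm of $(1-\eta)\,\partial^\beta K_j(x-\cdot)$ decays faster than any power of $2^{-j}$, uniformly for $x\in B'$.

Write $2t+\alpha=n+\delta$ with $n$ an integer and $0<\delta<1$. The series converges in $C^n(B')$. The increments of its $n$-th derivatives over a step $h$ are at most $C\sum_j2^{-j\delta}\min\{1,2^j|h|\}\le C|h|^\delta$. ∎

**Proof of Theorem A.** The first assertion is Proposition 3.

*Boundary behaviour.* For $x\in B$, put $t=\tau a(x)a(y)$ in (4). This gives $u=k_sa^sw$ in $B$, where

$$w(x)=\int_0^1\!\!\int_B\tau^{s-1}a(y)^s\,Q^{-N/2}f(y)\,dy\,d\tau,\qquad Q=|x-y|^2+\tau a(x)a(y).$$

Since $|a(x)-a(y)|\le2|x-y|$, we have

$$\tau\,(a(x)+a(y))^2=\tau\,(a(x)-a(y))^2+4\tau a(x)a(y)\le4Q.$$

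So $a(x)$ and $a(y)$ are both at most $2\sqrt{Q/\tau}$. As a function of $x$, $Q$ is quadratic with bounded Hessian, and

$$|\nabla_xQ|=|2(x-y)-2\tau a(y)x|\le6\sqrt Q.$$

The chain rule gives $|\partial_x^\beta Q^{-N/2}|\le CQ^{-(N+|\beta|)/2}$.

Let $|\beta|\le m+1$ and $e=\min\{1,|\beta|\}$, so that $s+e-|\beta|\ge\sigma$. Using $|x-y|^2\le Q\le5$ and $\sigma\le N$, we get

$$a(x)^e\,\tau^{s-1}a(y)^s\,|\partial^\beta_xQ^{-N/2}|\le C\tau^{\frac{s-e}2-1}Q^{\frac{s+e-|\beta|-N}2}\le C\tau^{\frac{s-e}2-1}|x-y|^{\sigma-N}.\tag{7}$$

Because $s>e$, the right side is integrable in $(\tau,y)$, with integral bounded independently of $x$.

The part of $w$ coming from $\tau>\varepsilon$ is smooth in $B$, since there $Q\ge\varepsilon a(x)^2/4$. By (7), its derivatives up to order $m+1$ converge locally uniformly as $\varepsilon\to0$. Hence $w\in C^{m+1}(B)$ and

$$|\partial^\beta w|\le C\|f\|_\infty\,a^{-e}\le C\|f\|_\infty\,a^{-|\beta|}.$$

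By Leibniz's rule, $u$ satisfies (6) with $M=C(N,s)\|f\|_\infty$. The case $\beta=0$ is assertion 4. Lemma 4 gives $u\in C^{m,\sigma}(\mathbb R^N)\cap\mathcal H_0^s(B)$.

*Weak solution.* For $\varphi\in C_c^\infty(B)$, Plancherel's theorem, Fubini's theorem and (3) give

$$\mathcal E_s(u,\varphi)=\int uL_s\varphi=\int_Bf\varphi.$$

By (F4), $u$ is a weak solution. The difference $v$ of two weak solutions satisfies $\mathcal E_s(v,v)=0$, so $v=0$. This proves assertion 2. Lemma 5 with $t=s$ completes assertion 1.

*Pointwise equation.* If $\sigma=1$, then $u$ is $C^{2s}$ in $B$ and assertion 3 follows. If $\sigma<1$, put $v=\mathcal F^{-1}(|\xi|^{2\sigma}\hat u)$, which lies in $L^2$ because $2\sigma\le s$. By (F2), $v$ agrees almost everywhere in $B$ with the continuous function $I_\sigma u$. Also $L_mv=f$ in $B$. Lemma 5 with $t=m$ shows that $I_\sigma u$ is $C^{2m}$ in $B$. So $(-\Delta)^mI_\sigma u=f$ holds at every point of $B$. ∎

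## 5. Proof of Theorem B

After a translation and a dilation we may assume $A=B$. Choose $\delta>0$ with $D\subset\{|x|>1+2\delta\}$, and let $U=B\cup\{|x|>1+\delta\}$.

The function $\psi=a_+^s$ lies in $\mathcal H_0^s(B)$ by Lemma 4. By Lemma 1 and (1), $L_s\psi=W$ in $U$, where

$$W(x)=\gamma_s\quad(|x|\le1),\qquad W(x)=\kappa_{-s}\int_B\frac{\psi(y)\,dy}{|x-y|^{N+2s}}\quad(|x|\ge1+\delta).$$

The constant $\kappa_{-s}$ has the sign of $\Gamma(-s)$, which is positive because $k$ is odd. Thus $W\in C^\infty(\overline U)\cap L^2(U)$, and for some $c>0$,

$$W(x)\ge c\,(1+|x|)^{-N-2s}\quad\text{on }\overline U.\tag{8}$$

Take any nonzero $g\in C_c^\infty(D)$ with $g\ge0$, and put

$$u=\lambda\psi-g,\qquad f=\lambda W-L_sg .$$

Then $f\in C^\infty(\overline\Omega)$. By (2) and (8), $f>0$ on $\overline\Omega$ when $\lambda$ is large. The function $u$ has the required regularity. It equals $-g$ in $D$ and $\lambda\psi$ in $A$, so it has the required signs.

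Finally, $\mathcal E_s(u,\varphi)=\int_Uf\varphi$ for all $\varphi\in C_c^\infty(U)$. Since $f\in L^2(U)$, this extends to the $H^s$-closure of $C_c^\infty(U)$. That closure contains $\mathcal H^s_0(\Omega)$. Indeed, a smooth cutoff splits any element of $\mathcal H^s_0(\Omega)$ into a part in $\mathcal H_0^s(B)$, to which (F4) applies, and a part supported in $\{|x|\ge1+2\delta\}$, which can be truncated and mollified. Hence $u$ is a weak solution in $\Omega$. ∎
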